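# A short proof that Jacobi–Bernoulli cohomology classifies deformations of a scheme

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ran's theorem says that the flat deformations of an algebraic scheme without global vector fields are classified by the dual of the zeroth Jacobi–Bernoulli cohomology of its tangent semi-simplicial Lie algebra. We prove it by one induction of Hensel type. The proof uses no gauge action, descent theorem, homotopy transfer or model category.

## 1. Introduction

We work over $\mathbb C$; any field of characteristic zero would do. Throughout, $(S,\mathfrak m)$ is a local Artin algebra with residue field $\mathbb C$, and $\mathrm{Def}_X(S)$ is the set of isomorphism classes of flat deformations of $X$ over $S$.

Ran [R] associates to a separated algebraic scheme $X$ a semi-simplicial Lie algebra (SELA) $\mathcal T_X$, its Jacobi–Bernoulli complex $J(\mathcal T_X)$, and the ring $R_X=H^0(J(\mathcal T_X))^*$. (We include the summand $\mathbb C$ in $J$, whereas he adds it to the ring.) His main result [R, Theorem 6.1] is the following.

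**Theorem.** *If $H^0(\mathcal T_X)=0$, there is a bijection, natural in $S$,*
$$\mathrm{Def}_X(S)\cong \mathrm{Hom}(R_X,S),$$
*where $\mathrm{Hom}$ denotes continuous local homomorphisms.*

The scheme may be non-proper, non-reduced and arbitrarily singular. The remark ending §4 also removes separatedness and finite type.

**Previous results.** The shortest route I know in the literature combines three results.

* The differential graded Lie algebra (dgla) $L$ of derivations of a resolvent of $X$ controls $\mathrm{Def}_X$, through Maurer–Cartan elements modulo gauge. This is due to Hinich [H3] and Manetti–Meazzini [MM, Theorem 6.2]; see also Lepri–Manetti [LM]. These proofs use model categories, and must lift both deformations and their isomorphisms to the resolvent.
* When $H^{\le0}(L)=0$, the gauge quotient is pro-represented by the dual of the zeroth Lie homology of $L$ [HS; H2, §9].
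* A SELA is compared with a single dgla by Thom–Whitney totalization, homotopy transfer and descent of Deligne groupoids [H1, FMM, FIM, ILM].

**What is new.** The new contribution is the proof, which uses none of these three results. It rests on two observations.

1. The tangent SELA receives a weak equivalence from a dgla $N$ concentrated in positive degrees, on which all Bernoulli and Baker–Campbell–Hausdorff terms vanish (Lemma 4 and Step 1 of §4). This replaces descent by the exactness of an ordinary Čech complex.
2. Every deformation has *exactly one* presentation by a Maurer–Cartan element of $N$ together with an augmentation (Lemma 5). Solving for both at once makes the linearized problem uniquely solvable. There is then no gauge quotient to take and no isomorphism to lift.

**Borrowed ideas.** Resolvents are due to Tate [T] and Palamodov [P]. The subalgebra $N$ is a classical device of Kuranishi theory; compare [GM]. Formulas (1)–(3) are Ran's with one added term. They are also the Lie models of the interval and triangle [LS, BFMT], and working in the enveloping algebra follows [BM]. Lemmas 2 and 3 and Step 2 of §4 are standard, and we prove them anyway.

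**The definitions.** The definitions in the arXiv text of [R] need three corrections. The printed tangent bracket violates the Jacobi identity, a term is missing from the differential of $J$, and homomorphisms must be continuous. Sections 2 and 3 give corrected definitions. Section 5, which the proof does not use, documents these points, compares our complexes with Ran's, and shows that the ring does not depend on the model chosen.

Following [R], a map of complexes is a *weak equivalence* if it is bijective on $H^{\le1}$ and injective on $H^2$.

## 2. The Jacobi–Bernoulli complex

A SELA $\mathfrak g$ on a finite ordered set $I$ consists of dglas $\mathfrak g_\sigma$, for $\emptyset\ne\sigma\subseteq I$, and transitive homomorphisms $\mathfrak g_\sigma\to\mathfrak g_\tau$ for $\sigma\subseteq\tau$. We omit these maps from the notation. A dgla is a SELA with one vertex.

As in [R, §1.3], only simplices of dimension $p=|\sigma|-1\le2$ are used. Let $K(\mathfrak g)=\bigoplus_\sigma\mathfrak g_\sigma[-p]$ be the total Čech complex, with differential $\delta+(-1)^pd_{\mathfrak g}$. Write $H^n(\mathfrak g)$ for its cohomology, and put
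$$J(\mathfrak g)=\mathrm{Sym}(K(\mathfrak g)[1]).$$

All coalgebras are graded, cocommutative, coaugmented and conilpotent, and coderivations kill $1$. The coalgebra $\mathrm{Sym}\,V$, with $V$ primitive, is cofree [Q1, Appendix B]. Thus a coalgebra map into it, or a coderivation along such a map, is determined by its projection to $V$. That projection can be any map of the appropriate degree that kills $1$.

For a coalgebra $C$, convolution makes $\mathrm{Hom}(C,U\mathfrak g_\sigma)$ an associative algebra, containing $\mathrm{Hom}(C,\mathfrak g_\sigma)$ as a Lie subalgebra. Power series in maps that kill $1$ are finite on each element of $C$. A coderivation $Q$ of degree one gives a derivation
$$\partial f=d_{\mathfrak g}f-(-1)^{|f|}fQ,\qquad\text{with}\qquad \partial^2f=-fQ^2 .$$

Take $C=J(\mathfrak g)$, and let $x_\sigma:J(\mathfrak g)\to\mathfrak g_\sigma$ be the projection, of degree $1-p$. Prescribing $Q$ is the same as prescribing all the $\partial x_\sigma$. With the Bernoulli series $c(t)=t/(e^t-1)$, define $Q$ by
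$$\partial x_i=-\tfrac12[x_i,x_i],\tag{1}$$
$$\partial x_{ij}=c(-\mathrm{ad}\,x_{ij})\,x_j-c(\mathrm{ad}\,x_{ij})\,x_i,\tag{2}$$
$$\partial x_{ijk}=-\log\big(e^{x_{ij}}e^{x_{jk}}e^{-x_{ik}}\big)-[x_i,x_{ijk}].\tag{3}$$
The right sides are Lie series, by the Baker–Campbell–Hausdorff theorem. Their linear terms show that $Q$ extends the differential of $K(\mathfrak g)[1]$.

**Lemma 1.** *We have $Q^2=0$. For a dg coalgebra $C$, the assignment $F\mapsto(x_\sigma F)$ identifies dg coalgebra maps $C\to J(\mathfrak g)$ with families of maps $C\to\mathfrak g_\sigma$ of degree $1-p$ that kill $1$ and satisfy (1)–(3).*

*Proof.* Since $Q^2$ is a coderivation, it suffices to show $\partial^2x_\sigma=0$. From $\partial x_i=-x_i^2$ we get $\partial^2x_i=0$.

Put $g=e^{x_{ij}}$. The derivative of the exponential is $g^{-1}\partial g=c(-\mathrm{ad}\,x_{ij})^{-1}\partial x_{ij}$, and $c(t)/c(-t)=e^{-t}$. So (2) says
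$$\partial g=gx_j-x_ig.\tag{4}$$
Hence
$$\partial^2g=(gx_j-x_ig)x_j-gx_j^2+x_i^2g+x_i(gx_j-x_ig)=0,$$
and the derivation $\partial^2$ kills $x_{ij}=\log g$.

By (4), the derivation $\nabla=\partial+\mathrm{ad}\,x_i$ kills $h=e^{x_{ij}}e^{x_{jk}}e^{-x_{ik}}$. By (1), $\nabla^2=\partial^2$. So (3) gives $\partial^2x_{ijk}=-\nabla\log h=0$.

Finally, for a coalgebra map $F$, the coderivation $QF-FQ_C$ vanishes exactly when $\partial(x_\sigma F)=(\partial x_\sigma)F$ for all $\sigma$. Composition with $F$ preserves convolution, so these are equations (1)–(3) for the maps $x_\sigma F$. ∎

The dual $J(\mathfrak g)^*$ is a commutative dg algebra, so $R(\mathfrak g)=H^0(J(\mathfrak g))^*$ is an augmented ring. A map $R(\mathfrak g)\to S$ is *continuous* if it is the transpose of a linear map $S^*\to H^0(J(\mathfrak g))$.

**Lemma 2.** *Let $f:K(\mathfrak h)\to K(\mathfrak g)$ be a weak equivalence such that $\mathrm{Sym}(f):J(\mathfrak h)\to J(\mathfrak g)$ is a chain map. If $H^{\le0}(\mathfrak h)=0$, then $\mathrm{Sym}(f)$ is bijective on $H^0$. Hence $R(\mathfrak g)\cong R(\mathfrak h)$.*

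*Proof.* Filter both complexes by $\mathrm{Sym}^{\le n}$. By Künneth, the $n$-th graded piece has no negative cohomology. Its cohomology is $\mathrm{Sym}^nH^1$ in degree $0$ and $\mathrm{Sym}^{n-1}H^1\otimes H^2$ in degree $1$. The map is bijective on the former and injective on the latter. So each graded piece of the cone is acyclic in degrees $\le0$. By induction on $n$ and passage to the union, so is the cone. ∎

## 3. The tangent SELA

Let $X$ be separated and of finite type. Choose a finite affine cover $(X_i)$ and a closed embedding of each $X_i$ in an affine space. Let $\mathcal U$ be the set of the affine opens $X_\sigma=\bigcap_{i\in\sigma}X_i$. All presheaves, including $\mathcal O=\mathcal O_X$, are presheaves on $\mathcal U$.

**The resolvent.** We construct a presheaf $P$ of dg algebras and a surjection $\varepsilon:P\to\mathcal O$ whose kernel is acyclic on every $U\in\mathcal U$. Each generator $e$ will have a degree $|e|\le0$ and a domain $U_e\in\mathcal U$. The algebra $P(U)$ is the free graded-commutative algebra on $\{e:U\subseteq U_e\}$, and restrictions are inclusions.

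In degree $0$, take the coordinates of the embedding of each $X_i$, with domain $X_i$. Then $\varepsilon$ is onto because $X$ is separated. Suppose the generators of degree $>-n$ have been chosen. For each $U$, choose finitely many generators $z$ of the $P^0(U)$-module of cycles of degree $1-n$ in $\ker\varepsilon(U)$. For each $z$, adjoin a generator $e$ with $|e|=-n$, $U_e=U$ and $de=z$.

**Derivations.** Let $W$ be $X$ or a member of $\mathcal U$, and let $Y$ be $P$, $\mathcal O$ or $\ker\varepsilon$. Let $\mathrm{Der}_W(Y)$ be the complex of families of derivations $\theta_U:P(U)\to Y(U)$, for $U\subseteq W$, that commute with restriction. Its differential is $\theta\mapsto d\theta-(-1)^{|\theta|}\theta d$. Such a family is freely determined by its values on generators:
$$\mathrm{Der}^n_W(Y)=\prod_e Y^{|e|+n}(W\cap U_e).\tag{5}$$

The **tangent SELA** $\mathcal T_X$ is given by $\mathcal T_\sigma=\mathrm{Der}_{X_\sigma}(P)$, with the commutator bracket and restriction of families. We also put
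$$L=\mathrm{Der}_X(P),\qquad M=\mathrm{Der}_X(\mathcal O),\qquad M_\sigma=\mathrm{Der}_{X_\sigma}(\mathcal O).$$

By (5), $M$ and $M_\sigma$ vanish in negative degrees. A $0$-cocycle of $M$ is a compatible family of derivations of $P^0/dP^{-1}=\mathcal O$, that is, a global vector field.

**Lemma 3.** *The map $\varepsilon:\mathrm{Der}_W(P)\to\mathrm{Der}_W(\mathcal O)$ is a quasi-isomorphism.*

*Proof.* By (5) it is onto, with kernel $\mathrm{Der}_W(\ker\varepsilon)$. Let $\theta$ be a cocycle of degree $n$ in the kernel. We construct a primitive $\eta$ on generators, by descending induction on degree. We must solve
$$d(\eta(e))=\theta(e)-(-1)^n\eta(de).$$
The element $de$ involves only earlier generators. So the right side is defined, and $d\eta(de)=\theta(de)$. The right side is therefore a cycle in the acyclic complex $\ker\varepsilon(W\cap U_e)$, and $\eta(e)$ exists. ∎

**Lemma 4.** *Restriction $L\to K(\mathcal T_X)$ is a weak equivalence.*

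*Proof.* By Lemma 3 we may replace this map by $M\to K(M_\bullet)$. Consider
$$0\to M\to\bigoplus M_i\to\bigoplus M_{ij}\to\bigoplus M_{ijk}.$$
By (5), in each degree this is a product of the initial parts of the augmented Čech complexes of $\mathcal O$ for the covers $(U_e\cap X_i)_i$ of $U_e$. Each such cover has $U_e$ itself as a member, so the sequence is exact. The cone of $M\to K(M_\bullet)$ is thus quasi-isomorphic to $G[-2]$, where $G$ is the cokernel of the last arrow. The complex $G[-2]$ vanishes in degrees $\le1$. ∎

In particular $H^{<0}(L)=0$, and $H^0(L)=H^0(\mathcal T_X)$ is the space of global vector fields.

## 4. Proof of the theorem

Assume $H^0(\mathcal T_X)=0$, so that $H^{\le0}(L)=0$.

### Step 1. Pass to positive degrees

Choose a complement $N^1$ to the coboundaries in $L^1$, and put
$$N=N^1\oplus L^2\oplus L^3\oplus\cdots.$$
This is a sub-dgla for degree reasons. The inclusion $N\subset L$ is a quasi-isomorphism because $H^{\le0}(L)=0$.

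Let $x:J(N)\to N$ be the projection. The family
$$x_i=x|_{X_i},\qquad x_{ij}=0,\qquad x_{ijk}=0$$
satisfies (1)–(3). By Lemma 1, the map $N\to K(\mathcal T_X)$ therefore induces a chain map $J(N)\to J(\mathcal T_X)$. Lemmas 2 and 4 give $R_X\cong R(N)$.

### Step 2. Compute the points of the ring

The complex $J(N)$ vanishes in negative degrees. So $Z=H^0(J(N))$ is simply its space of $0$-cocycles. This is a subcoalgebra, since the $0$-cocycles of $J(N)\otimes J(N)$ are $Z\otimes Z$.

Continuous local homomorphisms $Z^*\to S$ are coalgebra maps $S^*\to Z$. These are the dg coalgebra maps $S^*\to J(N)$, where $S^*$ has zero differential. By Lemma 1, they are the elements $x\in N^1\otimes\mathfrak m$ with $[d,x]+\frac12[x,x]=0$. Viewing $d+x$ as an $S$-linear derivation of $P\otimes S$, we obtain
$$\mathrm{Hom}(R_X,S)=\{x\in N^1\otimes\mathfrak m:(d+x)^2=0\}.\tag{6}$$

### Step 3. Present each deformation uniquely

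We use three elementary facts:

* A nilpotent thickening of an affine scheme is affine.
* An $S$-module $B$ is flat if $\mathrm{Tor}_1^S(B,\mathbb C)=0$.
* A map of flat $S$-modules is bijective if it is bijective modulo $\mathfrak m$.

A deformation of $X$ is the same thing as a presheaf $B$ of flat $S$-algebras on $\mathcal U$, with an identification $B/\mathfrak mB=\mathcal O$. In one direction, take sections over the affines $U$. In the other, for $V\subseteq U$, the scheme $\mathrm{Spec}\,B(V)$ maps isomorphically onto the open part of $\mathrm{Spec}\,B(U)$ over $V$, because both are flat deformations of $V$. So these spectra glue.

**Lemma 5.** *For every deformation $B$ there is exactly one pair $(x,\varphi)$, where $x\in N^1\otimes\mathfrak m$ and $\varphi:P\otimes S\to B$ is a map of presheaves of graded $S$-algebras lifting $\varepsilon$, such that*
$$(d+x)^2=0,\qquad \varphi\circ(d+x)=0.$$

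*Proof.* By Step 1 and Lemma 3, the cone of $\varepsilon:N\to M$ is acyclic. Since $N^{\le0}=0$ and $M^{<0}=0$, it begins with an exact sequence
$$0\to N^1\oplus M^0\xrightarrow{\ \alpha\ }N^2\oplus M^1\xrightarrow{\ \beta\ }N^3\oplus M^2,\tag{7}$$
where
$$\alpha(u,v)=(du+ud,\ \varepsilon u+vd),\qquad \beta(a,b)=(da-ad,\ \varepsilon a-bd).$$

We induct on the length of $S$. For $S=\mathbb C$ the pair is $(0,\varepsilon)$. Otherwise choose $0\neq t\in\mathfrak m$ with $t\mathfrak m=0$. By flatness, multiplication by $t$ identifies $\mathcal O$ with $tB$.

By induction there is a unique solution for $B/tB$ over $S/(t)$. Any solution over $S$ must lift it. Choose an arbitrary lift $(x,\varphi)$, lifting $\varphi$ on generators, and put $D=d+x$. Both $D^2$ and $\varphi D$ are derivations that vanish modulo $t$, so
$$D^2=ta,\qquad \varphi D=tb,\qquad\text{with } a\in L^2=N^2,\quad b\in M^1.$$
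The identities $D\circ D^2=D^2\circ D$ and $\varphi\circ D^2=(\varphi D)\circ D$ say that $\beta(a,b)=0$.

The possible lifts are exactly the pairs $(x+tu,\varphi+tv)$ with $(u,v)\in N^1\oplus M^0$. Passing to such a lift replaces $(a,b)$ by $(a,b)+\alpha(u,v)$. By (7), exactly one choice of $(u,v)$ makes this zero. ∎

Write $x(B)$ for the element $x$ of Lemma 5. By uniqueness, it depends only on the isomorphism class of $B$.

### Step 4. Construct the inverse

For $x$ in the set (6), put
$$B_x=H^0(P\otimes S,\ d+x).$$
Filter $(P(U)\otimes S,d+x)$ by powers of $\mathfrak m$. The graded pieces are sums of copies of $(P(U),d)$, so the complex has no negative cohomology. It is therefore a free $S$-resolution of $B_x(U)$. Hence
$$B_x(U)\otimes_S\mathbb C=\mathcal O(U),\qquad \mathrm{Tor}^S_1(B_x(U),\mathbb C)=H^{-1}(P(U))=0.$$
So $B_x$ is a deformation. As a cokernel, it commutes with base change in $S$.

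Applying the uniqueness in Lemma 5 to the projection $P\otimes S\to B_x$ gives $x(B_x)=x$. Conversely, the map $\varphi$ of Lemma 5 induces a map $B_{x(B)}\to B$. This is the identity modulo $\mathfrak m$, hence an isomorphism.

Thus $x\mapsto B_x$ is a natural bijection from the set (6) to $\mathrm{Def}_X(S)$. This proves the theorem. ∎

By Yoneda's lemma, $R_X$ is independent of the cover, the embeddings and the resolvent.

**Remark (arbitrary schemes).** For any $\mathbb C$-scheme, let $\mathcal U$ consist of all affine opens. Allow infinitely many generators, starting with algebra generators of every $\mathcal O(U)$, and let $\mathcal T_X$ be the one-vertex SELA $L$. Then (5) and Lemma 3 hold for $W=X$, and Lemma 4 is trivial. The gluing in Step 3 needs only that the intersection of two members of $\mathcal U$ is a union of members. So the theorem holds with the same proof.

## 5. Comparison with Ran's definitions

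### 5.1. Continuity

The classifying maps in [R] come from elements of $H^0(J)\otimes\mathfrak m$, so they are continuous. Write $H^1=H^1(\mathcal T_X)$; this is the space of primitive elements of $Z$.

If $H^1$ is finite-dimensional, continuity is automatic. Indeed, a linear retraction onto the primitives embeds $Z$ in $\mathrm{Sym}\,H^1$. So $R_X$ is a quotient of a power series ring and has the adic topology.

Otherwise continuity is needed. First-order deformations form $H^1$, whereas every element of $(H^1)^{**}$ gives an abstract local homomorphism $R_X\to\mathbb C[t]/(t^2)$.

### 5.2. The differential

For $C=S^*$ and $x_{ijk}=0$, equations (1)–(3) are exactly Ran's equations for special multiplicative cocycles [R, §1.4]. In [R, §1.3] the component $\mathfrak g_i\otimes\mathfrak g_{ijk}\to\mathfrak g_{ijk}$ of the differential is set to zero. It is needed: without the last term of (3), the computation in Lemma 1 gives $\partial^2x_{ijk}=[x_i,\log h]$, which is nonzero in general.

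### 5.3. The affine tangent complex

Let $F$ be a free resolution of $A=\mathcal O(X_\sigma)$ over a polynomial ring $\Lambda=F^0$, equipped with a product. Ran's complex [R, §3.1] is
$$\mathcal T^{\mathrm{Ran}}=(F\otimes_\Lambda\mathrm{Der}\,\Lambda)\oplus\mathrm{Hom}_\Lambda(F/\Lambda,F),$$
with differential the commutator with $d$. Equivalently, it consists of the operators on $F$ that satisfy the Leibniz rule whenever one factor lies in $\Lambda$.

The bracket printed in [R, §§3.2.3, 3.2.5] fails the Jacobi identity. Take the Koszul resolution of the origin in $\mathbb A^2$, with basis $1,e_1,e_2,e_1e_2$. Let $\pi$ be the projection onto $\Lambda e_1e_2$, and take vector fields with $[v_1,v_2]\ne0$. The printed rules give $[\pi,e_iv_i]=0$ for $i=1,2$, but
$$[\pi,[e_1v_1,e_2v_2]]=e_1e_2[v_1,v_2]\neq0.$$

Our correction is to take $F=P(X_\sigma)$ and impose the full Leibniz rule. We also record extensions to smaller opens, so that restriction is a Lie homomorphism. Ran specifies his tangent object only up to weak equivalence, and these changes preserve the weak equivalence class of the complex.

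**Proposition 6.** *The composite $\mathcal T_\sigma\to\mathrm{Der}(F)\subset\mathcal T^{\mathrm{Ran}}$ is a weak equivalence.*

*Proof.* Composing with $\varepsilon$ replaces each of the three complexes by its analogue with values in $\mathcal O$ or $A$, without changing cohomology. For the first two, this is the proof of Lemma 3. For the third, it holds because $\Omega_\Lambda$ and $F/\Lambda$ are bounded-above complexes of free $\Lambda$-modules.

The second arrow is now injective, and bijective in degrees $\le1$. So it is a weak equivalence.

For the first arrow we use two standard facts [Q2]. The complex $\Omega(U)=\Omega_{P(U)}\otimes_{P(U)}\mathcal O(U)$ computes the cotangent complex of $U$, and the cotangent complex commutes with restriction to affine opens. Thus $\Omega(X_\sigma)\otimes_A\mathcal O\to\Omega$ is a quasi-isomorphism on $\{U\in\mathcal U:U\subseteq X_\sigma\}$. Both sides are bounded-above complexes of projective presheaves of $\mathcal O$-modules, by freeness as in (5). So the map is a homotopy equivalence. Applying $\mathrm{Hom}_{\mathcal O}(-,\mathcal O)$ gives the first arrow. ∎

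### 5.4. The ring does not depend on the correction

The next statement applies to any version of the tangent SELA and of the differential whose multiplicative cocycles give all deformations and whose $H^1$ classifies the first-order ones.

**Proposition 7.** *Let $X$ be as in the theorem, and let $K'$ be a complex with $H^{\le0}(K')=0$. Give $J'=\mathrm{Sym}(K'[1])$ any square-zero coderivation extending the differential of $K'[1]$. Suppose there is a natural surjection*
$$\Phi:\{\text{dg coalgebra maps }S^*\to J'\}\to\mathrm{Def}_X(S)$$
*which, for $S=\mathbb C[t]/(t^2)$, identifies exactly the cohomologous $1$-cocycles of $K'$. Then $H^0(J')^*\cong R_X$.*

*Proof.* Define $N'\subset K'$ as in Step 1. For degree reasons, $\mathrm{Sym}(N'[1])$ is a dg subcoalgebra of $J'$. By the proof of Lemma 2, its coalgebra $Z'$ of $0$-cocycles maps isomorphically to $H^0(J')$.

By the theorem, $\mathrm{Def}_X(S)$ is the set of coalgebra maps $S^*\to Z$. Applying $\Phi$ to the finite-dimensional subcoalgebras of $Z'$ therefore gives a coalgebra map $f:Z'\to Z$. It is bijective on primitives, hence injective.

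Let $z\in Z$, and let $j:S^*\hookrightarrow Z$ be a finite-dimensional subcoalgebra containing $z$. Write $j=\Phi(y)$, and let $\bar y:S^*\to Z'$ be the map induced by $y$ on $H^0$. By naturality and the first-order hypothesis, $j$ and $f\bar y$ agree on primitives.

The iterated reduced coproduct naturally embeds the $n$-th graded piece of the coradical filtration in the $n$-th tensor power of the primitives. So $z-f\bar y(z)$ lies lower in that filtration than $z$. By induction, $f$ is onto. ∎
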